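# Terminal relaxation in model porous media: narrow channels versus spectral dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** At the localization transition of the Lorentz model, the intermediate scattering function on the infinite cluster is believed to decay as $t^{-d_f/d_w}$, with an exponent 0.527 in three dimensions. We show that this cannot be the terminal law. For Newtonian tracers in $d$ dimensions, we prove that the time-averaged scattering function decays no faster than $t^{-1/(d-1)}$, uniformly in the system size and up to the critical density. In three dimensions the exponent is therefore at most $1/2$. We then solve the critical dynamics exactly on a tree network whose channel resistances have a power-law tail of index $\gamma$. There we prove dynamic scaling, determine the master curve, and show that the terminal exponent is $\min(\gamma,d_f/d_w)$. The master curve of mode-coupling theory is recovered for $\gamma\to0$.

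## 1 Introduction

A particle in a crowded, frozen environment slows down as the free volume shrinks, until it is confined for good. Scattering experiments follow this arrest through the intermediate scattering function (ISF), which resolves the motion in both space and time. The minimal description is the Lorentz model, a point tracer among randomly placed, overlapping spheres [1]. Its localization transition coincides with the percolation threshold of the void space [2]. There the infinite cluster has a fractal dimension $d_f$, and the mean-square displacement grows as $t^{2/d_w}$. Channels between pores can be arbitrarily narrow, and their broadly distributed transition rates fix $d_w$ in three and more dimensions [3–5]. As a result, Newtonian and Brownian tracers have different exponents [6].

Spanner *et al.* [7] simulated the ISF on the three-dimensional critical cluster. They found approximate data collapse in the variable $q^{d_w}t$ and a terminal power law. They identified its exponent with half the spectral dimension, $d_s/2=d_f/d_w\approx0.527$. Mode-coupling theory (MCT) [8] gives $1/2$, and the data could not separate the two values. Later simulations reached higher dimensions [9]. Rigorous work has treated critical clusters with uniform hopping rates, giving heat-kernel bounds on trees [10] and, recently, scaling limits on lattices [11]. We know of no rigorous result on the terminal decay of the ISF in the continuum.

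Narrow channels also create dead ends that empty slowly. Machta and Moore [3] argued that these produce a long-time tail in the velocity autocorrelation function. Fontes and Mathieu [12] proved that traps can dominate the averaged return probability on a full lattice with weak rates. The trapping idea used below comes from these two papers.

The aim of the present work is to show that such traps can override the spectral dimension at the critical point. We first prove a lower bound on the ISF of the deterministic Lorentz model, which excludes the terminal law of ref. 7. We then derive the complete replacement, including the scaling function and the amplitudes, on a critical tree network. A matching upper bound for the Lorentz model itself is not obtained.

## 2 Lorentz model

### 2.1 Model definition

The obstacle centres form a Poisson process of density $n$ in $d\ge2$ dimensions, and each excludes a ball of radius $\sigma$. The system is either infinite or repeated periodically with period $L>10\sigma$. The infinite cluster $\mathcal C$ is the union of the unbounded components of the void. We assume that its volume fraction $P_\infty$ is positive, as it is for $n<n_c$ and in every periodic system.

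The tracer moves with speed $v$ and is reflected specularly, which sets the time scale $t_o=\sigma/v$. The flow is defined for almost all initial conditions and conserves phase-space volume.

The average $\langle\cdot\rangle_\infty$ runs over the initial direction and over the disorder, conditioned on the starting point lying in $\mathcal C$. In a finite box this weights each sample by its cluster volume, whereas ref. 7 weighted percolating samples equally. We study the ISF and its average over a time window $1/s$,

$$F_\infty(q,t)=\big\langle e^{i\mathbf q\cdot\Delta\mathbf R(t)}\big\rangle_\infty,\qquad \bar F_\infty(q,s)=s\int_0^\infty e^{-st}F_\infty(q,t)\,dt. \tag{1}$$

The critical dynamics is the limit $n\uparrow n_c$, or the limit $L\to\infty$ at $n=n_c$. Since $|\partial_tF_\infty|\le qv$, such limits exist along subsequences. Our bound holds for each of them.

### 2.2 Scaling theory of the critical dynamics

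The hypothesis of ref. 7 for small wavenumbers and long times is

$$F_\infty(q,t)\simeq\mathcal F(\hat t),\quad \hat t\propto q^{d_w}t,\qquad \mathcal F(\hat t\to\infty)\sim\hat t^{-d_f/d_w}. \tag{2}$$

The tail rests on the assumption that the probability $\Pi(t,r)$ of finding $|\Delta\mathbf R(t)|\le r$ scales as $(r\,t^{-1/d_w})^{d_f}$.

The fraction of channels with a transition rate below $W$ vanishes as $W^\gamma$, where [3,4,6]

$$\gamma=\frac1{d-1}\ \ \text{(Newtonian)},\qquad \gamma=\frac2{2d-3}\ \ \text{(Brownian)}. \tag{3}$$

When these channels control transport, scaling theory gives $d_w=d_f+1/(\gamma\nu)$, with $\nu$ the correlation-length exponent [5,6]. MCT in the generalized hydrodynamics approximation instead yields $d_w=4$ and the master curve [7,8]

$$\bar F=\frac1{1+k},\qquad k\propto q^2s^{-2/d_w}. \tag{4}$$

None of these relations enters our proofs.

### 2.3 Trapping behind narrow channels

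Our first result is the following. Fix $q_0>0$. For all $q\le q_0$ and $0<st_o\le1$,

$$\boxed{\ \bar F_\infty(q,s)\ge c\,(st_o)^{1/(d-1)}.\ } \tag{5}$$

The constant $c>0$ depends only on $d$, $q_0\sigma$ and $n\sigma^d$. It is continuous in the density, also at $n_c$, and independent of $L$. Likewise, for every $r>0$ and $t\ge t_o$,

$$\Pi(t,r)\ge c_r\,(t/t_o)^{-1/(d-1)}. \tag{6}$$

The ISF averages an oscillating quantity, so one must exclude that free tracers cancel the contribution of trapped ones. To do so, consider phase-space functions that acquire a factor $e^{i\mathbf q\cdot\mathbf a}$ when the tracer and all obstacles are shifted by $\mathbf a$. The plane wave $e_q=e^{i\mathbf q\cdot\mathbf r}$ is an example. Equip these functions with the scalar product $(f_1,f_2)=\langle f_1^*f_2\rangle_\infty$.

By Liouville's theorem and the homogeneity of the disorder, the time evolution $\mathcal U_t$ is unitary. The function $F_\infty=(e_q,\mathcal U_te_q)$ is even in $t$ by time reversal. Hence

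$$\bar F_\infty=(e_q,Te_q),\qquad T=\frac s2\int_{-\infty}^\infty e^{-s|t|}\,\mathcal U_t\,dt .$$

At frequency $\omega$ the operator $T$ multiplies by $s^2/(s^2+\omega^2)$, so $0\le T\le1$. The Cauchy–Schwarz inequality and $|e_q|=1$ give, for any test function $f$,

$$(e_q,Te_q)\ge\frac{|(e_q,Tf)|^2}{(f,Tf)}\ge\frac{\big[\operatorname{Re}(e_q,f)-\langle|Tf-f|\rangle_\infty\big]_+^2}{(f,f)}. \tag{7}$$

Now select disjoint *traps* $A_j\subset\mathcal C$ by a rule that commutes with translations. We require that $A_j$ lie within distance $1/q$ of a point $\mathbf c_j$. Its volume $V_j$ and the area $S_j$ of its opening to the rest of $\mathcal C$ must obey

$$vS_j\le sV_j/4. \tag{8}$$

Let $p$ be the fraction of $\mathcal C$ occupied by traps, and take $f=\sum_je^{i\mathbf q\cdot\mathbf c_j}1_{A_j}$. Then $(f,f)=p$ and $\operatorname{Re}(e_q,f)\ge p\cos1\ge p/2$.

The phase-space flux through an opening is at most $vS_j/2$ in each direction. Therefore $\|\mathcal U_t1_{A_j}-1_{A_j}\|_1\le vS_j|t|$, and $\|T1_{A_j}-1_{A_j}\|_1\le vS_j/s\le V_j/4$. Summing over the traps per unit volume gives $\langle|Tf-f|\rangle_\infty\le p/4$. Eqn (7) becomes

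$$\bar F_\infty(q,s)\ge p/16. \tag{9}$$

No ergodicity or mixing of the billiard is needed.

### 2.4 Abundance of traps

Set $\sigma=1$ and $\ell=\min\{1/(4d),1/(2q_0)\}$, and let $0<w\le\ell^2$. A *cage* at $\mathbf c$ with unit axis $\mathbf e$ is a configuration with three properties.

1. It has a ring of $d$ centres $\mathbf c+\rho\mathbf u_i$ with $1<\rho<1+w$. The unit vectors $\mathbf u_i\perp\mathbf e$ satisfy $\max_i\mathbf u_i\cdot\mathbf y\ge|\mathbf y|/d$ for all $\mathbf y\perp\mathbf e$.
2. It has a lid, which is one centre within $\ell/8$ of $\mathbf c+(1+\ell/2)\mathbf e$.
3. No other centre lies within distance 5 of $\mathbf c$.

A regular simplex satisfies the first condition with $d-1$ in place of $d$. The admissible ring shapes therefore contain an open set.

Write points as $\mathbf c+\mathbf y+z\mathbf e$, and let $A$ be the part of $\mathcal C$ in the cylinder $|\mathbf y|<\ell$, $0<z<\ell$. A void point with $|\mathbf y|\le\ell$ obeys $1\le|\mathbf y|^2-2\rho|\mathbf y|/d+\rho^2+z^2$, whence

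$$|\mathbf y|<d\,(3w+z^2). \tag{10}$$

Since $4d\ell^2\le\ell$, the ring covers the side wall of the cylinder. The lid covers the top, because $(1-\ell/2)^2+\ell^2<(1-\ell/8)^2$. The only opening is at $z=0$, and by eqn (10) its area is $S\le Cw^{d-1}$.

On the other hand, the horn $0<z<\ell/4$, $|\mathbf y|\le z^2/4$ is void. Its squared distance from the ring centres is at least $\rho^2+z^2-\rho z^2/2>1$, and the lid lies above $z=3\ell/8$. The axis is void too. It joins the horn to the shell between distances 3 and 4 from $\mathbf c$, which no obstacle meets.

Suppose that $\mathbf c$ lies in an unbounded void component once all centres within distance 5 of it are deleted. This event depends only on the remaining centres. Its probability is at least $P_\infty$, since deleting obstacles enlarges the void. On this event the shell, and with it the horn, belongs to $\mathcal C$ when the cage is in place, because any path can be rerouted through the shell. In a periodic system the same is done in every image. Thus $A$ has volume $V\ge c\ell^{2d-1}$.

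It remains to count cages. Per unit volume of $\mathbf c$, the measure of rings with admissible shape and radius below $\rho$ is proportional to $\rho^{d(d-1)}$, by dilation. Radii in $(1,1+w)$ therefore have measure at least $cw$. By the Mecke formula for Poisson processes [13], the density of cages attached to $\mathcal C$ is at least

$$c\,n^{d+1}\ell^d\,w\,e^{-n|B_5|}\,P_\infty, \tag{11}$$

where $|B_5|$ is the volume of a ball of radius 5. We keep one cage for each set of $d+1$ centres, which costs at most a constant factor. By property 3, distinct cages are then more than 3 apart, so their traps are disjoint.

The factor $P_\infty$ cancels in the fraction $p$, and we obtain $p\ge cw$ *uniformly as the cluster becomes critical*. Condition (8) holds for $w=c_1(st_o)^{1/(d-1)}$ with $c_1$ small. Eqn (9) then proves eqn (5). For eqn (6), also require $\ell\le r/3$ and put $s=1/t$. A tracer started in a trap leaves it before time $t$ with probability at most $vSt/(2V)\le1/8$, so $\Pi\ge7p/8$.

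The same cages apply to a Brownian tracer with diffusivity $D_0$ and reflecting boundaries. Take for $T$ the heat semigroup at time $t$, so that $F_\infty=(e_q,Te_q)$ and again $0\le T\le1$. Replace $1_A$ by $\chi=\min(1,z/\sqrt w)\,1_A$. By eqn (10), its Dirichlet energy is $\mathcal E\le CD_0w^{d-3/2}$, and $\int\chi\ge V/2$ for small $w$.

The negative part of $T\chi-\chi$ is supported in $A$, and its integral is no smaller than that of the positive part. Hence

$$\|T\chi-\chi\|_1\le2\sqrt V\,\|T\chi-\chi\|_2\le2\sqrt{Vt\mathcal E}.$$

Choosing $w$ so that this is at most $V/8$, eqn (7) gives for $D_0t\ge\sigma^2$

$$F_\infty(q,t)\ge c\,(D_0t/\sigma^2)^{-2/(2d-3)}. \tag{12}$$

## 3 Critical tree network

### 3.1 Model definition

To obtain sharp results we turn to a loopless network of pores, which is expected to describe the void space for $d>6$. The critical infinite cluster is Kesten's tree. It consists of a half-infinite backbone starting at the tracer. Each backbone node is the root of an independent branching process with Poisson offspring of mean one.

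The tracer crosses each bond at rate $1/R$. The resistances $R$ are independent, identically distributed and bounded away from zero, with

$$\mathrm{Prob}(R>r)\simeq r^{-\gamma}/\Gamma(1-\gamma),\qquad 0<\gamma<1 .$$

Here and below, $\simeq$ means that the ratio tends to one. Bond vectors are independent Gaussians with characteristic function $\zeta=e^{-q^2}$, which makes $d_f=4$. The ISF is then $F(q,t)=\langle\zeta^{m(t)}\rangle$, where $m(t)$ is the number of bonds between the tracer and its starting point.

The walk is recurrent and does not explode. Kesten's tree is the local limit of large uniform labelled trees seen from a random node [14]. On each finite tree the ISF is a positive mixture of decaying exponentials. Hence $F$ is completely monotone in $t$.

We introduce

$$d_w=4+2/\gamma,\qquad \varepsilon=s^{2/d_w},\qquad k=(1-\zeta)/\varepsilon,$$
$$b=\frac{\Gamma(1+\gamma)}{\Gamma(1-\gamma)},\qquad \Lambda(g)=g-1-\ln g .$$

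Our second result has two parts. First, if $s\to0$ while $k$ tends to a finite limit, then

$$\boxed{\ \bar F\to\Phi(k)=\int_0^\infty H(x)\,U_k(x)^2\,dx,\qquad\Phi(0^+)=1.\ } \tag{13}$$

The functions $H$ and $U_k$ depend on the resistances only through $\gamma$ and are given in eqns (24) and (25). Second, if $k\to\infty$ *in any manner*, then

$$\boxed{\ \bar F\simeq\begin{cases}b\,s^\gamma J(\zeta),&\gamma<1/2,\\[2pt] k^{-2}\ln k/\sqrt2,&\gamma=1/2,\\[2pt] k^{-2}\int_0^\infty H\,dx,&\gamma>1/2,\end{cases}\qquad J(\zeta)=\int_0^1\frac{\Lambda(g)^{-\gamma}\,dg}{(1-\zeta g)^2}.\ } \tag{14}$$

This covers both the long-time limit at fixed $q$ and the tail of the master curve.

The self-consistent treatment of tree admittances by Laplace transforms is classical [15]. So are the modified transport exponents for broad resistance distributions [5,16]. What we add is a closed expression for the ISF on the infinite cluster and the control of its limits.

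### 3.2 Closed equations

The Laplace-transformed propagator is an electrical potential. A unit current is injected at the starting node, and every node is grounded through a conductance $s$. Let $Y$ be the input admittance of a finite branching tree and $Y_\infty$ that of Kesten's tree. They obey

$$Y=s+\sum_{i=1}^N\frac{Y_i}{1+R_iY_i},\qquad Y_\infty=Y+\frac{Y_\infty'}{1+RY_\infty'}, \tag{15}$$

where $N$ is Poisson with mean one and the variables on each right-hand side are independent.

We use two Markov semigroups on functions of $\theta\ge0$, defined by

$$Q^0_r\,e^{-y\theta}=e^{-y\theta/(1+ry)},\qquad Q_r\,e^{-y\theta}=\frac{e^{-y\theta/(1+ry)}}{1+ry}. \tag{16}$$

The first is the diffusion generated by $\theta\partial_\theta^2$. It conserves the mean of $\theta$ and is absorbed at zero by time $r$ with probability $e^{-\theta/r}$. The second is generated by $\partial_\theta\theta\partial_\theta$ and is symmetric with respect to $d\theta$. In that case $2\sqrt\theta$ is the modulus of a planar Brownian motion.

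Put $K_0=\langle Q^0_R\rangle$ and $K=\langle Q_R\rangle$. For $\phi=\langle e^{-\theta Y}\rangle$ and $h=\langle e^{-\theta Y_\infty}\rangle$, eqn (15) reads

$$\ln\phi=-s\theta+K_0\phi-1,\qquad h=\phi\,K_0h. \tag{17}$$

Consider a path of $m$ bonds whose nodes carry side admittances $Y_0,\dots,Y_m$. Let $\tilde Y_i$ be the total admittance at node $i$, looking away from the start. By eqn (16), the potential at the end of the path is

$$\frac1{\tilde Y_0}\prod_{i=1}^m\frac1{1+R_i\tilde Y_i}=\int_0^\infty e^{-\theta Y_0}Q_{R_1}e^{-\theta Y_1}\cdots Q_{R_m}e^{-\theta Y_m}\,d\theta .$$

The path leaves the backbone at some node $j\in\{0,\dots,m\}$. For each $j$ the expected number of such paths is one. Singling out a child leaves the Poisson law of the other children unchanged. So node $j$ carries a copy of $Y_\infty$, and all other nodes carry independent copies of $Y$.

Averaging, using the symmetry of $K$, and summing over $j$ and $m$ with weight $\zeta^m$ gives the exact formula

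$$\bar F(q,s)=s\int_0^\infty h\,u^2\,d\theta,\qquad u=\sum_{m\ge0}(\zeta K\phi)^m1. \tag{18}$$

### 3.3 Uniform bounds

Let $s\le1$. We write $\theta=\theta_*x$ with $\theta_*=\varepsilon^{-1/\gamma}=\varepsilon^2/s$, and define $g\in(0,1]$ by $\Lambda(g)=s\theta=\varepsilon^2x$. Note that $\Lambda(g)\ge(1-g)^2/2$, with asymptotic equality as $g\to1$.

With $a=\theta y$ and $\xi=a/(1+ra)$, differentiation in $r$ shows that

$$K_0e^{-y\theta}-e^{-y\theta}=\int_0^\infty\mathrm{Prob}(R>\theta r)\,\xi^2e^{-\xi}\,dr. \tag{19}$$

We have $\xi^2e^{-\xi}\le1-e^{-a}$ and $\int_0^\infty\xi^2e^{-\xi}dr=1-e^{-a}$. Hence the expression (19) lies between $0$ and $\eta\,(1-e^{-a})$, where

$$\eta=\langle\min(R/\theta,1)\rangle\le C\theta^{-\gamma}=C\varepsilon x^{-\gamma}.$$

When both $\theta$ and $a$ diverge, the expression is $\simeq b\theta^{-\gamma}$. This follows by dominated convergence, using $\xi^2e^{-\xi}\le\min(1,r^{-2})$.

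The first of eqns (17) says $\Lambda(g)-\Lambda(\phi)=K_0\phi-\phi$, which lies in $[0,\eta(1-\phi)]$. Thus $\phi\ge g$. Since $-\Lambda'(g)=(1-g)/g$, the left-hand side is at least $(1-\phi)\ln(\phi/g)$. We conclude that

$$g\le\phi\le g\,e^\eta,\qquad \phi-g\le C\varepsilon. \tag{20}$$

The last bound follows from $\phi-g\le\eta$ for $x\ge1$, and from $1-g\le\varepsilon\sqrt{2x}$ for $x\le1$.

The second of eqns (17) says $h=(K_0h-h)\,\phi/(1-\phi)$. For $x\ge1$ we have $\eta/(1-g)\le Cx^{-\gamma}$. So as $x\to\infty$ we may replace $\phi/(1-\phi)$ by $g/(1-g)$, and we find $h\to0$. The latter means that $\theta Y_\infty\to\infty$ in probability, so the asymptotic form of eqn (19) applies. Uniformly in $s$, therefore,

$$h\simeq b\,\theta^{-\gamma}\frac g{1-g}\quad(x\to\infty),\qquad h\le C\min(1,x^{-\gamma-1/2}). \tag{21}$$

To bound $u$, note that $\langle Y\rangle$ is finite and that $\partial_\theta Q^0_r=Q_r\partial_\theta$ on exponentials. Differentiating eqn (17) shows that $u_*=-\phi'/(s\phi)$ solves $u_*=1+K\phi u_*$. Iteration gives $u\le u_*$. A Laplace transform is log-convex, so $u_*$ decreases, and

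$$u_*\le\frac{-\ln\phi}{s\theta}\le1+\frac{1-g}{\Lambda(g)}\le\frac3{1-g}.$$

We also need $u_*(0)=\langle Y\rangle/s$. Averaging eqn (15) gives $\langle RY^2/(1+RY)\rangle=s$. Since $\mathrm{Prob}(R\ge\theta_*)\ge c\varepsilon$, values $Y\ge1/\theta_*$ contribute at most $Cs/\varepsilon$ to $\langle Y\rangle$. Smaller values contribute at most $2[1-\phi(\theta_*)]/\theta_*\le Cs/\varepsilon$. Together with the trivial bound from $\phi\le1$, this yields

$$u\le\min\Big\{\frac1{1-\zeta},\ \frac3{1-g},\ \frac C\varepsilon\Big\},\qquad u\le\frac4{1-\zeta g}. \tag{22}$$

### 3.4 Scaling limit

Applying $K_0$ or $K$ $m$ times amounts to running the corresponding diffusion for a time $R_1+\dots+R_m$. For $m=\lfloor\tau/\varepsilon\rfloor$, this sum divided by $\theta_*$ converges as a process to the stable subordinator $\Sigma_\tau$, with $\langle e^{-\lambda\Sigma_\tau}\rangle=e^{-\tau\lambda^\gamma}$.

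Both diffusions are scale invariant and have continuous paths. In the variable $x$, the two Markov chains therefore converge to the diffusions evaluated at time $\Sigma_\tau$. We call these processes $X^0_\tau$ and $X_\tau$, and write $P_\tau$ for the semigroup of $X^0$.

The functions $\psi_s=(1-\phi)/\varepsilon$ are increasing and concave in $x$, and they are at most $\sqrt{2x}$. Hence they are equicontinuous. By eqn (20), every limit $\psi$ as $s\to0$ obeys $0\le\sqrt{2x}-\psi\le Cx^{-\gamma}$.

Eqn (17) can be rewritten as

$$\psi_s=K_0\psi_s+\varepsilon f_s,\qquad f_s=x-\varepsilon^{-2}\Lambda(1-\varepsilon\psi_s),$$

where $0\le f_s\le\min(x,\eta\psi_s/\varepsilon)\le C\sqrt x$. Iterate this $\lfloor\tau/\varepsilon\rfloor$ times. The chain conserves the mean of $x$, so functions of order $\sqrt x$ are uniformly integrable. We may thus pass to the limit:

$$\psi=P_\tau\psi+\int_0^\tau P_{\tau'}\big(x-\tfrac12\psi^2\big)\,d\tau'. \tag{23}$$

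The limit is unique. The difference $D$ of two limits is continuous and vanishes at $0$ and $\infty$. Suppose it has a positive maximum at $x_0$, so that $P_\tau D(x_0)\le D(x_0)$. Dividing the difference of the two equations by $\tau$ and letting $\tau\to0$ gives $(\psi_1+\psi_2)D\le0$ at $x_0$. This is a contradiction.

Eqn (23) is the integrated form of

$$(-x\partial_x^2)^\gamma\psi+\tfrac12\psi^2=x,\qquad\psi(0)=0,\qquad\psi-\sqrt{2x}\to0\quad(x\to\infty). \tag{24}$$

Iterating eqn (17) expresses $h$ as the mean product of $\phi$ along the $K_0$ chain. Eqn (18) is a sum of such products along the $K$ chain. As $-\varepsilon^{-1}\ln\phi\to\psi$ locally uniformly, we obtain $h\to H$ and $\varepsilon u\to U_k$, where

$$H(x)=\Big\langle e^{-\int_0^\infty\psi(X^0_\tau)\,d\tau}\Big\rangle_x,\qquad U_k(x)=\int_0^\infty\Big\langle e^{-k\tau-\int_0^\tau\psi(X_{\tau'})\,d\tau'}\Big\rangle_x\,d\tau. \tag{25}$$

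Here large $\tau$ contributes little, uniformly in small $s$. The first chain is by then absorbed at zero with high probability, and $\phi=h=1$ there. The second has reached large $x$ with high probability, where $\varepsilon u$ is small by eqn (22).

Finally, $\bar F=\int h\,(\varepsilon u)^2dx$. By eqns (21) and (22), the integrand is at most $C\min(1,x^{-\gamma-3/2})$, since $g\Lambda^{3/2}/(1-g)^3$ is bounded. Dominated convergence proves the limit in eqn (13) for all $k\ge0$. For $\zeta=1$ we have $\bar F=1$, so $\Phi(0)=1$. Monotone convergence gives $\Phi(0^+)=1$.

### 3.5 Terminal relaxation

We first show that for $k\to\infty$

$$\sup_\theta\Big|u-\frac1{1-\zeta g}\Big|=o\Big(\frac1{1-\zeta}\Big). \tag{26}$$

Compare the series for $u$ with $\sum_m(\zeta g)^m$. Terms with $m>M/(1-\zeta)$ contribute at most $e^{-M}/(1-\zeta)$ to either series.

During the first $M/(1-\zeta)=M/(k\varepsilon)$ steps, the summed resistance divided by $\theta_*$ tends to zero in probability. With probability tending to one, $\sqrt x$ therefore moves by less than one, wherever it starts. Now $g$ is a Lipschitz function of $\varepsilon\sqrt x$. By eqn (20), each factor $\phi$ along the chain then differs from the initial $g$ by at most $C\varepsilon$. The products differ by at most $CM/k$. Letting $k\to\infty$ and then $M\to\infty$ proves eqn (26).

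For $\gamma>1/2$, write $k^2\bar F=\int h\,[(1-\zeta)u]^2dx$. The bracket is at most one, and by eqn (26) it tends to one at fixed $x$. The bound on $h$ in eqn (21) is integrable, which gives the third case of eqn (14).

For $\gamma\le1/2$, the range $x<M$ contributes at most $M/k^2$ to $\bar F$. In the range $x>M$ we insert eqn (21) and use $s\,d\theta=(1-g)\,|dg|/g$. Up to a relative error that vanishes as $M\to\infty$, this range contributes

$$b\,s^\gamma\int_0^{g_M}\Lambda(g)^{-\gamma}u^2\,dg,\qquad 1-g_M\simeq\varepsilon\sqrt{2M}.$$

By eqns (22) and (26), replacing $u$ by $(1-\zeta g)^{-1}$ changes the integral by

$$o\Big(\frac1{1-\zeta}\Big)\int_0^{g_M}\frac{\Lambda^{-\gamma}\,dg}{1-\zeta g}.$$

For $\gamma<1/2$ this error is $o\big((1-\zeta)^{-1-2\gamma}\big)$, while $J(\zeta)$ is of exact order $(1-\zeta)^{-1-2\gamma}$. Thus $s^\gamma J$ is of order $k^{-1-2\gamma}$. The range $x<M$ and the missing range $g>g_M$ are both smaller by a factor of order $k^{2\gamma-1}$. This is the first case of eqn (14).

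For $\gamma=1/2$ the integral is $\simeq\sqrt2\,(1-\zeta)^{-2}\ln k$, and the error is of lower order. With $b=1/2$ and $s^{1/2}=\varepsilon^2$, the second case follows.

### 3.6 Limit of strong disorder

For $\gamma\to0$ the master curve becomes elementary. Since $\eta/\varepsilon\to x^{-\gamma}/\Gamma(2-\gamma)$ as $s\to0$, the bounds of Section 3.3 give

$$0\le x-\tfrac12\psi^2\le2x^{-\gamma}\psi,\qquad H\le\min(1,2x^{-\gamma}/\psi),\qquad U_k\le\min(1/k,3/\sqrt{2x}).$$

These hold uniformly in $\gamma$ and justify the same limiting steps as in Section 3.4.

As $\gamma\to0$, $\langle e^{-\lambda\Sigma_\tau}\rangle\to e^{-\tau}$ for every $\lambda>0$. The subordinator thus stays at zero for a unit exponential time and then jumps to infinity. At that moment $X^0$ is absorbed and $X$ escapes to infinity. Eqns (23) and (25) reduce to

$$\psi+\tfrac12\psi^2=x,\qquad H=\frac1{1+\psi},\qquad U_k=\frac1{k+1+\psi}.$$

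Substituting $dx=(1+\psi)\,d\psi$ in eqn (13), we find for every $k>0$

$$\lim_{\gamma\to0}\Phi(k)=\frac1{1+k}. \tag{27}$$

## 4 Results and discussion

For $d\ge3$, eqn (5) implies $\limsup_{t\to\infty}t^{1/(d-1)}F_\infty(q,t)>0$, since otherwise $\bar F_\infty$ would be $o(s^{1/(d-1)})$. No power law with an exponent larger than $\gamma$ can therefore describe the terminal decay. By eqn (12), the same holds for Brownian tracers. The table compares this bound with eqn (2), using the accepted values of $d_f$ and $d_w$ from Section 2.2 and refs. 6 and 7.

| $d$ | dynamics | $d_w$ | $d_f/d_w$ | bound $\gamma$ | decay $t^{-d_f/d_w}$ |
|---|---|---|---|---|---|
| 3 | Newtonian | 4.81 | 0.53 | $1/2$ | excluded |
| 3 | Brownian | 4.24 | 0.60 | $2/3$ | allowed |
| $>6$ | Newtonian | $2d+2$ | $2/(d+1)$ | $1/(d-1)$ | excluded |
| $>6$ | Brownian | $2d+1$ | $4/(2d+1)$ | $2/(2d-3)$ | excluded |

The conflict in the first row is not a rounding effect. With $d_w=d_f+2/\nu$, it is equivalent to $\nu d_f>2$, and lattice estimates give $\nu d_f\approx2.21$ [17]. Eqn (6) locates the flaw in the return-probability argument. That argument describes typical starting points, whereas the average is dominated by rare ones.

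It is also clear why simulations did not reveal the discrepancy. The ratio $t^{0.027}$ of the two laws changes by less than a factor of two over nine decades. Our constant $c$ is crude, so we make no claim about the crossover time.

On the tree, the results can be transformed back to the time domain. As $F$ is completely monotone, eqn (13) and the continuity theorem for Laplace transforms [18] give

$$\lim_{q\to0}F(q,\hat t\,q^{-d_w})=\mathcal F(\hat t),\qquad \hat s\int_0^\infty e^{-\hat s\hat t}\mathcal F(\hat t)\,d\hat t=\Phi(\hat s^{-2/d_w}), \tag{28}$$

with $\mathcal F(0^+)=1$. Dynamic scaling thus holds, with a universal master curve.

For the tails we use the Tauberian theorem for monotone functions [18]. If $\bar F\simeq s^\alpha\mathcal L(1/s)$ with $0<\alpha<1$ and $\mathcal L$ slowly varying, then $F\simeq t^{-\alpha}\mathcal L(t)/\Gamma(1-\alpha)$. Because eqn (14) holds along every sequence with $k\to\infty$, it also gives the tail of $\Phi$. For that purpose we note that

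$$J(\zeta)\simeq\frac{2^{1+\gamma}\pi\gamma}{\sin2\pi\gamma}\,(1-\zeta)^{-1-2\gamma}\qquad(\zeta\to1).$$

With $\alpha=d_f/d_w=2\gamma/(1+2\gamma)$, the long-time laws are as follows.

| | $F(q,t)$ at fixed $q$ | master curve $\mathcal F(\hat t)$ |
|---|---|---|
| $\gamma<\frac12$ | $\dfrac{b\,J(\zeta)}{\Gamma(1-\gamma)}\,t^{-\gamma}$ | $\dfrac{2^{1+\gamma}\pi\gamma\,b}{\Gamma(1-\gamma)\sin2\pi\gamma}\,\hat t^{-\gamma}$ |
| $\gamma=\frac12$ | $\dfrac{\ln t}{4(1-\zeta)^2\sqrt{2\pi t}}$ | $\dfrac{\ln\hat t}{4\sqrt{2\pi\hat t}}$ |
| $\gamma>\frac12$ | $\dfrac{\int H\,dx}{(1-\zeta)^2\,\Gamma(1-\alpha)}\,t^{-\alpha}$ | $\dfrac{\int H\,dx}{\Gamma(1-\alpha)}\,\hat t^{-\alpha}$ |

For $\gamma>1/2$ the picture of ref. 7 is confirmed. The ISF factorizes into the return probability and the static structure factor $(1-\zeta)^{-2}$ of the cluster. For $\gamma<1/2$ that picture fails even in the scaling limit, so the traps are not a correction to scaling. In this regime the exponent of our lower bound is exact on the tree.

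A scaling argument, which is not a proof, suggests the same behaviour in finite dimensions. Within a distance $1/q$ of a tracer there are of order $q^{-1/\nu}$ singly connected channels [19]. Each closes off a pocket of volume $\sim q^{-d_f}$, and it retains the tracer for a time $t$ with probability $\sim(q^{-d_f}/t)^\gamma$. The trapped fraction in eqn (9) is then

$$p\sim q^{-1/\nu}\big(q^{-d_f}/t\big)^\gamma=\hat t^{-\gamma}.$$

We therefore conjecture that the terminal exponent is $\min(\gamma,d_f/d_w)$ in general, with traps prevailing for $\gamma<1-1/(\nu d_f)$. This threshold is $1/2$ on the tree, in agreement with the exact solution. In three dimensions it is about $0.55$, between the Newtonian and Brownian values of $\gamma$. The two dynamics would then relax by different mechanisms. For Newtonian tracers the ISF would fall off as $(q\,t^{1/d_w})^{-2.40}$ instead of $(q\,t^{1/d_w})^{-2.53}$.

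Two points bear on the success of MCT reported in ref. 7. In three dimensions, its exponent $1/2$ respects eqn (5), while the spectral exponent does not. Moreover, eqn (27) is precisely the MCT form, eqn (4). This form is thus exact on the tree for $\gamma\to0$, which corresponds to $d\to\infty$ in eqn (3), provided the true walk dimension is used. Since MCT contains no narrow channels, neither agreement shows that it captures the mechanism.

## 5 Summary and Conclusion

We have proved that the ISF of a Newtonian tracer on the infinite cluster of the Lorentz model cannot decay faster than $t^{-1/(d-1)}$, up to and including the critical point. In three dimensions this excludes the terminal law $t^{-0.527}$ attributed to the spectral dimension. On a critical tree network we have obtained the ISF in closed form and established dynamic scaling. There the terminal exponent is $\min(\gamma,d_f/d_w)$, with a logarithmic correction where the two coincide.

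For the Lorentz model itself our result is one-sided. Proving that the three-dimensional exponent equals $1/2$, and that the scaling limit exists, would require control of transport through the whole critical cluster and remains open.
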